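\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bi}{\underline{i}}
\newcommand{\bj}{\underline{j}}
\newcommand{\kk}{{\bf k}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\pnk}{\mathbb{P}^{n_1}\times\cdots\times\mathbb{P}^{n_k}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ix}{I_{\X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\DD}{\mathbb{D}}

\begin{document}

\title[Separators and generators]{On separators and the generators of an ideal of points in multi-projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{points, multi-projective space, generators, separators}
\subjclass[2020]{13D02, 13D40}

\begin{abstract}
Van Tuyl determined the degrees in which the ideal $\Ix$ of a set $\X$ of points in generic position in $\pnk$ is generated. We prove his theorem by a single application of Lagrange interpolation. The proof is valid over any field and produces explicit generators. We then recover his lower bound for the number of generators, and show that the bound is never attained by $2n+1$ points in generic position in $\pr^1\times\pr^n\times\pr^n$, as he had asked.
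\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this paper is to give a short proof of Van Tuyl's theorem \cite{VT} on the degrees of the generators of an ideal of points in $\pnk$.

Let $\X$ be a set of $s$ points in generic position, so that its Hilbert function is as large as possible, and let $\D\subseteq\N^k$ consist of the minimal degrees in which $\Ix$ is non-zero. The theorem \cite[Theorem 3.6]{VT} asserts that every minimal generator of $\Ix$ has degree $\bi$ or $\bi+e_l$, for some $\bi\in\D$ and some standard basis vector $e_l$. For $\pr^n$ this is classical (cf.\ \cite{GM,GO}), and the case of $\pr^1\times\pr^1$ is due to Giuffrida, Maggioni and Ragusa \cite{GMR}.

The proof in \cite{VT} begins by choosing a non-zero divisor in each degree $e_l$. Two exact sequences and a dimension count then show that no generator occurs two or more steps above $\bi$ in one direction. A second count of the same kind handles steps in different directions. H\`a and Van Tuyl \cite[Proposition 2.3]{HVT} rely on these arguments in computing the regularity of $\Ix$. More recently, Ballico and Guardo \cite{BG} used sheaf cohomology to study the generators for zero-dimensional schemes of maximal rank in $(\pr^1)^k$, and for general points when all $n_l\leq 2$. Their argument for $(\pr^1)^k$ also treats the two kinds of steps separately.

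In Section 2 we write the generators down instead. If $\X$ imposes $s$ conditions on the forms of degree $\bi$, then each point has a separator of that degree. One evaluation shows that, in all degrees $\geq\bi$, the ideal is generated by $(\Ix)_{\bi}$ and the products
\[
(\text{separator of }P)\cdot(\text{linear form vanishing at }P),\qquad P\in\X.
\]
Van Tuyl's theorem follows at once in Section 3. The proof involves no non-zero divisors, exact sequences, dimension counts, induction or division into cases.

The tools are old ones. Separators were introduced by Orecchia \cite{O} and were studied in $\pnk$ by Guardo and Van Tuyl \cite{GVT}. The closest earlier statement is the equality $(\Ix:F)=I_P$ for a separator $F$ of $P$ \cite[Theorem 2.5]{GVT}; our evaluation step is this observation applied to all the points together. Obtaining a vanishing ideal from the Lagrange formula is also a familiar idea in affine interpolation (cf.\ \cite{dB,CS}). Our contribution is to notice that this idea, used in one multi-degree at a time, gives the whole theorem.

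The last two sections treat the other two principal results of \cite{VT}, which concern the minimal number $\nu(\Ix)$ of generators. In Section 4 we derive the bound $\nu(\Ix)\geq v(s;n_1,\ldots,n_k)$ by the same count as in \cite{VT}. In Section 5 we show that this inequality is strict for $2n+1$ points in $\pr^1\times\pr^n\times\pr^n$. In \cite{VT} this was proved for $n=1$ by a calculation in coordinates, observed by computer for $n\leq7$, and posed as a question for all $n$. We obtain it from Cramer's rule, and know of no earlier proof for general $n$. None of our proofs uses a result of \cite{VT}.

\section{Preliminaries}

Let $\kk$ be any field and let $n_1,\ldots,n_k\geq1$. All points have coordinates in $\kk$. We order $\N^k$ componentwise, and write $|\bi|=i_1+\cdots+i_k$ and $[k]=\{1,\ldots,k\}$. The ring
\[
R=\kk[x_{l,m}\mid l\in[k],\ 0\leq m\leq n_l]
\]
is graded by $\deg x_{l,m}=e_l$. A \emph{form} is a homogeneous element for this grading, and $N(\bi):=\dim_\kk R_{\bi}=\prod_l\binom{n_l+i_l}{i_l}$.

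We fix homogeneous coordinates for each point $P$, so that a form $F$ has a value $F(P)\in\kk$. The ideal $I_P$ generated by the forms vanishing at $P$ is generated by forms of degrees $e_1,\ldots,e_k$. Indeed, after a linear change of variables in each factor, every component of $P$ is $[1:0:\cdots:0]$, and then $I_P=\langle x_{l,m}\mid m\geq1\rangle$.

Let $\X=\{P_1,\ldots,P_s\}$ be a set of $s\geq 1$ distinct points, with ideal $\Ix=\bigcap_a I_{P_a}$. Its Hilbert function $H_\X(\bi)=N(\bi)-\dim_\kk(\Ix)_{\bi}$ is the rank of the evaluation map $R_{\bi}\to\kk^s$. So $H_\X(\bi)=s$ exactly when this map is onto, that is, when there are forms $F_1,\ldots,F_s\in R_{\bi}$ with
\[
F_a(P_a)=1\quad\text{and}\quad F_a(P_b)=0\ \text{ for } b\neq a.
\]
We call such forms \emph{separators} of degree $\bi$.

\section{On the generators given by separators}

In this section the points are arbitrary.

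\begin{theorem}\label{interp}
Suppose that $H_\X(\bi)=s$, and let $F_1,\ldots,F_s$ be separators of degree $\bi$. The ideal
\[
J_{\bi}:=\langle(\Ix)_{\bi}\rangle+F_1I_{P_1}+\cdots+F_sI_{P_s}
\]
is contained in $\Ix$, is generated in degrees $\bi,\bi+e_1,\ldots,\bi+e_k$, and contains every form of $\Ix$ of degree $\geq\bi$.
\end{theorem}

\begin{proof}
The first two assertions hold because $F_a$ vanishes on $\X\setminus\{P_a\}$ and $I_{P_a}$ is generated in degrees $e_1,\ldots,e_k$.

For any $M\in R_{\bi}$ the form $M-\sum_aM(P_a)F_a$ vanishes on $\X$. Hence $R_{\bi}$ is spanned by $(\Ix)_{\bi}$ and $F_1,\ldots,F_s$. Now let $f\in(\Ix)_{\bj}$ with $\bj\geq\bi$. Each monomial of $f$ is divisible by a monomial of degree $\bi$, so
\[
f=g+F_1G_1+\cdots+F_sG_s\quad\text{with } g\in\langle(\Ix)_{\bi}\rangle_{\bj}\text{ and } G_a\in R_{\bj-\bi}.
\]
Evaluating at $P_a$ gives $0=G_a(P_a)$. Thus $G_a\in I_{P_a}$ for each $a$, and $f\in J_{\bi}$.
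\end{proof}

\begin{corollary}\label{nogen}
If $H_\X(\bi)=s$, then $\Ix$ has no minimal generator of degree $\bj$ when $\bj\geq\bi$ and $|\bj-\bi|\geq2$.
\end{corollary}

\begin{proof}
We have $(\Ix)_{\bj}\subseteq J_{\bi}$, and $J_{\bi}$ is generated by forms of $\Ix$ of total degree at most $|\bi|+1<|\bj|$.
\end{proof}

\section{The case of generic position}

The set $\X$ is in \emph{generic position} if $H_\X(\bi)=\min\{N(\bi),s\}$ for every $\bi\in\N^k$. Let $\D$ be the set of minimal elements of $\{\bi\in\N^k\mid N(\bi)>s\}$. It is finite, since $N(se_l)>s$ forces every coordinate of a minimal element to be at most $s$. We can now prove the main theorem.

\begin{theorem}[{\cite[Theorem 3.6]{VT}}]\label{main}
Let $\X$ be a set of $s$ points in generic position in $\pnk$. Then every minimal generator of $\Ix$ has its degree in
\[
\T:=\D\cup(\D+e_1)\cup\cdots\cup(\D+e_k).
\]
More precisely, $\Ix=\sum_{\bi\in\D}J_{\bi}=\big\langle\bigoplus_{\bj\in\T}(\Ix)_{\bj}\big\rangle$.
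\end{theorem}

\begin{proof}
Generic position gives $H_\X(\bi)=s$ for each $\bi\in\D$, so Theorem \ref{interp} applies in these degrees. If $(\Ix)_{\bj}\neq0$, then $N(\bj)>s$. Hence $\bj\geq\bi$ for some $\bi\in\D$, and $(\Ix)_{\bj}\subseteq J_{\bi}$. So $\Ix$ is the sum of the ideals $J_{\bi}$, each of which is generated in degrees belonging to $\T$.
\end{proof}

\begin{remark}\label{exist}
Although the proof does not need it, sets in generic position exist for every $s$ when $\kk$ is infinite (cf.\ \cite[Theorem 3.2]{VT}). One point is always in generic position. Given $s$ such points $\X$, choose $0\neq f_{\bi}\in(\Ix)_{\bi}$ for each $\bi\in\D$, and a point $P$ at which no $f_{\bi}$ vanishes. If $N(\bj)\leq s$, then no non-zero form of degree $\bj$ vanishes on $\X\cup\{P\}$. If $N(\bj)>s$, then a multiple of some $f_{\bi}$ lies in $(\Ix)_{\bj}\setminus I_P$, so $H_{\X\cup\{P\}}(\bj)=s+1$. Thus $\X\cup\{P\}$ is in generic position.
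\end{remark}

\section{On a lower bound for $\nu(\Ix)$}

For $\bj\in\N^k$ put $W_{\bj}:=\sum_lR_{e_l}(\Ix)_{\bj-e_l}$, omitting the terms with $j_l=0$. This is the space of forms of degree $\bj$ generated by forms of $\Ix$ of lower degree. A minimal homogeneous generating set of $\Ix$ therefore has
\[
\beta_{\bj}:=\dim_\kk(\Ix)_{\bj}-\dim_\kk W_{\bj}
\]
elements of degree $\bj$, and $\nu(\Ix)=\sum_{\bj}\beta_{\bj}$.

Following \cite{VT}, let $\DD$ consist of those $\bj\in\bigcup_l(\D+e_l)$ for which no $\bi\in\D$ satisfies both $\bi\leq\bj$ and $|\bj-\bi|\geq2$. For $\bj\in\DD$ let $L_{\bj}:=\{l\in[k]\mid\bj-e_l\in\D\}$ and
\[
v_{\bj}:=\max\Big\{0,\ N(\bj)-s-\sum_{l\in L_{\bj}}(n_l+1)\big(N(\bj-e_l)-s\big)\Big\}.
\]
Finally, set
\[
v(s;n_1,\ldots,n_k):=\sum_{\bi\in\D}\big(N(\bi)-s\big)+\sum_{\bj\in\DD}v_{\bj}.
\]

\begin{theorem}[{cf.\ \cite[Theorems 4.2 and 5.2]{VT}}]\label{count}
Let $\X$ be a set of $s$ points in generic position in $\pnk$. Then
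\[
\nu(\Ix)=\sum_{\bi\in\D}\big(N(\bi)-s\big)+\sum_{\bj\in\DD}\beta_{\bj},
\]
and $\beta_{\bj}\geq v_{\bj}$ for every $\bj\in\DD$. In particular, $\nu(\Ix)\geq v(s;n_1,\ldots,n_k)$.
\end{theorem}

\begin{proof}
If $\bi\in\D$, then $W_{\bi}=0$ and $\beta_{\bi}=N(\bi)-s$. If $\bj\notin\D\cup\DD$, then either $(\Ix)_{\bj}=0$ or Corollary \ref{nogen} applies with some $\bi\in\D$, so $\beta_{\bj}=0$. This proves the formula.

Let $\bj\in\DD$. If $(\Ix)_{\bj-e_l}\neq0$, then $\bj-e_l\geq\bi$ for some $\bi\in\D$, and the definition of $\DD$ forces $\bj-e_l=\bi$. So only the indices $l\in L_{\bj}$ contribute to $W_{\bj}$, and each contributes a subspace of dimension at most $(n_l+1)(N(\bj-e_l)-s)$. Since $\dim_\kk(\Ix)_{\bj}=N(\bj)-s$, we get $\beta_{\bj}\geq v_{\bj}$.
\end{proof}

\section{On the failure of the expected value}

The case $n=1$ of the next result is \cite[Theorem 5.6]{VT}. The general case answers the first part of \cite[Question 5.8]{VT}.

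\begin{theorem}\label{fail}
Let $n\geq1$, and let $\X$ be any set of $s=2n+1$ points in generic position in $\pr^1\times\pr^n\times\pr^n$. Then $\nu(\Ix)>v(s;1,n,n)$.
\end{theorem}

\begin{proof}
We have $N(e_l)\leq s$ for each $l$, while
\[
N(1,1,0)=N(1,0,1)=s+1,\qquad N(0,1,1)=s+n^2.
\]
So these three degrees are the elements of $\D$ below $\bj:=(1,1,1)$, and $\bj\in\DD$ with $L_{\bj}=\{1,2,3\}$. Also $N(\bj)-s=2n^2+2n+1$, so
\[
v_{\bj}=\max\{0,\ (2n^2+2n+1)-2n^2-2(n+1)\}=0.
\]
By Theorem \ref{count} it is enough to prove $\beta_{\bj}\geq1$, that is, $\dim_\kk W_{\bj}\leq2n^2+2n$.

Write $x_0,x_1$ for the coordinates of $\pr^1$. Let
\[
F=x_0A_0+x_1A_1\quad\text{and}\quad G=x_0B_0+x_1B_1
\]
span $(\Ix)_{(1,1,0)}$ and $(\Ix)_{(1,0,1)}$ respectively, where $A_t\in R_{e_2}$ and $B_t\in R_{e_3}$. Then $W_{\bj}=U+V$, where
\[
U=R_{e_3}F+R_{e_2}G\quad\text{and}\quad V=R_{e_1}(\Ix)_{(0,1,1)}
\]
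have dimensions at most $2n+2$ and $2n^2$. Put $\Delta=A_0B_1-A_1B_0$.

\smallskip\noindent
{\it Case 1: $\Delta\neq0$.} Cramer's rule gives
\[
x_0\Delta=B_1F-A_1G,\qquad x_1\Delta=A_0G-B_0F.
\]
Since $x_0$ and $x_1$ do not both vanish at any point, $\Delta\in(\Ix)_{(0,1,1)}$. So $x_0\Delta$ and $x_1\Delta$ are independent elements of $U\cap V$, and $\dim_\kk W_{\bj}\leq(2n+2)+2n^2-2$.

\smallskip\noindent
{\it Case 2: $\Delta=0$.} Take a variable that occurs in $B_0$ or $B_1$, and let $(c_0,c_1)\neq(0,0)$ be its coefficients in these two forms. From $\Delta=0$ we get $c_1A_0=c_0A_1$, so $A_t=c_tA$ for a non-zero form $A$. Then $\Delta=0$ gives $c_0B_1=c_1B_0$, so $B_t=c_tB$ for a non-zero form $B$. Thus $F=LA$ and $G=LB$ with $L=c_0x_0+c_1x_1$. The relation $BF=AG$ shows that $\dim_\kk U\leq2n+1$.

Since $H_\X(s-1,0,0)=s$, the points have distinct first components, so $L$ vanishes at no more than one of them. Choose $0\neq C\in R_{e_3}$ vanishing at that point, if there is one. The form $A$ vanishes at all the other points, so $AC\in(\Ix)_{(0,1,1)}$. Hence $CF=L\cdot AC$ is a non-zero element of $U\cap V$, and $\dim_\kk W_{\bj}\leq(2n+1)+2n^2-1$.
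\end{proof}

\begin{corollary}\label{many}
Let $\X$ be a set of $2n+1$ points in generic position in $\pnk$, with $n\geq1$. Let $t$ be the number of three-element subsets of $[k]$ whose factors have dimensions $1,n,n$ in some order. Then $\nu(\Ix)\geq v(2n+1;n_1,\ldots,n_k)+t$.
\end{corollary}

\begin{proof}
Let $\{a,b,c\}$ be such a subset, and put $\bj=e_a+e_b+e_c$. The proof of Theorem \ref{fail} involves only forms in the variables of these three factors, so it shows that $\bj\in\DD$ and $\beta_{\bj}\geq v_{\bj}+1$. Now sum over $\DD$ using Theorem \ref{count}.
\end{proof}

\begin{remark}
For three points in $(\pr^1)^k$ we have $t=\binom{k}{3}$, which recovers \cite[Corollary 5.7]{VT}. The remaining parts of \cite[Question 5.8]{VT}, such as whether general points always attain the bound when $k\leq2$, are not addressed here.
\end{remark}

\end{document}
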